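\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dof}{dof}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Global Rigidity of Almost Vertex-redundantly Rigid Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tanigawa proved that a graph is globally rigid in $\R^d$ if the deletion of any one vertex leaves a rigid graph.
We determine what happens when the deletion may leave one degree of freedom.
Such a graph, on at least $d+2$ vertices, is globally rigid if and only if it is $(d+1)$-connected, redundantly rigid, and not a bipartite graph with exactly $\binom{d+2}{2}$ vertices.
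Thus Hendrickson's conjecture holds in this class apart from Connelly's bipartite examples and their subgraphs, and in $\R^3$ the only exception is $K_{5,5}$.
With two degrees of freedom there are infinitely many exceptions for each $d\ge3$.
We also give a version that exempts $d-1$ vertices from the hypothesis, which contains the recent strengthening of Tanigawa's theorem by Garamv\"olgyi, Jackson and Jord\'an.
\end{abstract}

\section{Introduction}
A {\em framework} in $\R^d$ consists of a finite simple graph $G=(V,E)$ and a point $p_v\in\R^d$ for each $v\in V$.
Two frameworks on $G$ are {\em equivalent} when corresponding edges have equal lengths, and {\em congruent} when all corresponding distances are equal.
A framework is {\em globally rigid} if every equivalent framework is congruent to it, and {\em rigid} if this holds for the equivalent frameworks sufficiently close to it.
It is {\em generic} if its coordinates are algebraically independent over $\Q$.
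The rigidity of a generic framework depends only on the graph, and so does global rigidity.

\begin{theorem}[Gortler, Healy and Thurston~\cite{GHT}]\label{thm:ght}
Either all generic frameworks on $G$ in $\R^d$ are globally rigid, or none is.
\end{theorem}

We may therefore speak of rigid and globally rigid graphs in $\R^d$.
A graph is {\em redundantly rigid} if it is rigid after the deletion of any one edge.

\begin{theorem}[Hendrickson~\cite{H}]\label{thm:hendrickson}
A globally rigid graph in $\R^d$ with at least $d+2$ vertices is $(d+1)$-connected and redundantly rigid in $\R^d$.
\end{theorem}

Hendrickson conjectured that these two conditions are also sufficient.
This is easy for $d=1$, and for $d=2$ it follows from the work of Connelly~\cite{C05} and Jackson and Jord\'an~\cite{JJ}.
It fails for every $d\ge3$.

\begin{theorem}[Connelly~\cite{C91}]\label{thm:connelly}
If $a,b\ge d+2$ and $a+b=\binom{d+2}{2}$, then $K_{a,b}$ is $(d+1)$-connected and redundantly rigid in $\R^d$, but not globally rigid in $\R^d$.
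\end{theorem}

Infinite families of counterexamples were found by Frank and Jiang~\cite{FJ} in $\R^5$, and by Jord\'an, Kir\'aly and Tanigawa~\cite{JKT} for all $d\ge3$.
In the positive direction, Tanigawa showed that it is enough to replace edges by vertices in the redundancy condition.

\begin{theorem}[Tanigawa~\cite{T}]\label{thm:tanigawa}
If $G$ has at least $d+2$ vertices and $G-v$ is rigid in $\R^d$ for every vertex $v$, then $G$ is globally rigid in $\R^d$.
\end{theorem}

The strongest form of this theorem that we know of exempts a few vertices.
It is derived in~\cite{GJJ} from a corresponding statement about pairs of vertices.

\begin{theorem}[Garamv\"olgyi, Jackson and Jord\'an~\cite{GJJ}]\label{thm:gjj}
If $G$ has at least $d+2$ vertices and $G-v$ is rigid in $\R^d$ for all but at most $d-1$ vertices $v$, then $G$ is globally rigid in $\R^d$.
\end{theorem}

In this paper we allow $G-v$ to move, for every $v$.
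Let $r_d(G)$ be the rank of the rigidity matrix of a generic framework on $G$ in $\R^d$.
For $|V|\ge d+1$, the number of {\em degrees of freedom} of $G$ is
$\dof_d(G)=d|V|-\binom{d+1}{2}-r_d(G)$, and $G$ is rigid exactly when this number is zero.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with at least $d+2$ vertices such that $\dof_d(G-v)\le1$ for every vertex $v$.
Then $G$ is globally rigid in $\R^d$ if and only if it is $(d+1)$-connected, is redundantly rigid in $\R^d$, and is not a bipartite graph with exactly $\binom{d+2}{2}$ vertices.
\end{theorem}

The exception is needed, since the graphs of Theorem~\ref{thm:connelly} satisfy the hypothesis by~\cite{BR}.
The bound $1$ is best possible for every $d\ge3$: with $2$ in its place there are infinitely many exceptions (Proposition~\ref{prop:ring}).

We deduce Theorem~\ref{thm:main} from a statement that also contains Theorem~\ref{thm:gjj}.
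Call a vertex $v$ {\em almost redundant} if $\dof_d(G-v)\le1$ and $G-e$ is rigid in $\R^d$ for every edge $e$ incident to $v$.
For example, every vertex of degree at most $d+2$ in a redundantly rigid graph is almost redundant.

\begin{theorem}\label{thm:general}
Let $G=(V,E)$ be $(d+1)$-connected, and let $U$ be a set of at most $d-1$ vertices such that every vertex outside $U$ is almost redundant.
If $G$ is not globally rigid in $\R^d$, then $|V|\le\binom{d+2}{2}$, the graph $G-U$ is bipartite, and $\dof_d(G-v)=1$ for every $v\notin U$.
\end{theorem}

The proof of Theorem~\ref{thm:tanigawa} in~\cite{T} uses that $G-v$ has only finitely many realizations with given generic edge lengths.
Here it may have a curve of them.
We show that two equivalent frameworks then differ near $v$ either by an affine map, as in Connelly's examples, or by a partial reflection.
Reflections are excluded by finding a mirror that is determined projectively and sending it to infinity.

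Several ideas come from earlier work.
As in~\cite{T}, Theorem~\ref{thm:ght} leaves us free to choose a convenient generic framework.
Adding edges for as long as global rigidity fails is in the spirit of the weakly globally linked pairs of Jord\'an and Vill\'anyi~\cite{JV} and of Vill\'anyi's work on highly connected graphs~\cite{V}.
Our use of transcendence degree follows Jackson, Jord\'an and Szabadka~\cite{JJS}.

Section~2 sets up the model in which we work.
Section~3 describes the almost redundant vertices of an edge-maximal graph that is not globally rigid.
Section~4 proves the two theorems and gives a vertex removal lemma and further applications.
Section~5 shows that two degrees of freedom cannot be allowed.

\section{Preliminaries}
Throughout, $D=d+1$, and rigidity and global rigidity of graphs refer to $\R^d$ unless stated otherwise.
We write $N(v)$ for the set of neighbours of $v$ and $N[v]=N(v)\cup\{v\}$.
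A vertex is {\em simplicial} if $N(v)$ is a clique.
The {\em cone} $G^*$ is obtained from $G$ by adding a vertex adjacent to all others.

\begin{theorem}[Whiteley~\cite{W83}, Connelly and Whiteley~\cite{CW}]\label{thm:cone}
We have $r_{d+1}(G^*)=r_d(G)+|V|$.
Moreover, $G^*$ is globally rigid in $\R^{d+1}$ if and only if $G$ is globally rigid in $\R^d$.
\end{theorem}

We work with frameworks on $G^*$ whose cone vertex is at the origin.
Let $G=(V,E)$ have $n\ge D$ vertices.
A {\em configuration} is a map $p:V\to\R^D$, and the edge lengths of the cone carry the same information as
\[
f_G(p)=\big(\ip{p_u}{p_w}\big)_{u\in V,\ w\in N[u]},
\]
where each unordered pair is listed once.
Two configurations are congruent when they differ by an orthogonal map.
A {\em motion} of $(G,p)$ is a map $m:V\to\R^D$ with
\[
\ip{m_u}{p_w}+\ip{m_w}{p_u}=0\qquad(u\in V,\ w\in N[u]).
\]
It is {\em trivial} if $m_u=Sp_u$ for some skew-symmetric matrix $S$.
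A {\em stress} of $(G,p)$ is a symmetric $V\times V$ matrix $\Omega$ with $\Omega_{uw}=0$ for $w\notin N[u]$ and $\sum_w\Omega_{uw}p_w=0$ for all $u$.
Motions form the kernel of the Jacobian of $f_G$ at $p$, and stresses correspond to its left kernel.

For generic $p$, Theorems~\ref{thm:ght} and~\ref{thm:cone} give the following.
\begin{itemize}
\item The rank of the Jacobian, which is also the transcendence degree of $f_G(p)$ over $\Q$, is $Dn-\binom D2-\dof_d(G)$. The motions modulo the trivial ones form a space of dimension $\dof_d(G)$.
\item If $G$ is rigid and $uw\in E$, then $G-uw$ is rigid if and only if some stress has $\Omega_{uw}\ne0$.
\item $G$ is globally rigid if and only if every $q$ with $f_G(q)=f_G(p)$ is congruent to $p$.
\end{itemize}
Whether some stress is nonzero in a given entry does not depend on the generic $p$.
We also use that the symmetric $n\times n$ matrices of rank at most $D$ form an irreducible variety over $\Q$ of dimension $Dn-\binom D2$.

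\begin{proposition}[Connelly~\cite{C05}]\label{prop:sard}
Let $f:\R^k\to\R^l$ be a polynomial map with rational coefficients.
If $x$ is generic and $f(x)=f(y)$, then the Jacobians of $f$ at $x$ and at $y$ have the same left kernel.
\end{proposition}

The next observation is the well-known reason for the special role of the number $\binom{d+2}{2}$; compare~\cite{BR}.

\begin{lemma}\label{lem:bipartite}
If $G$ is bipartite and one of its classes has at least $d+1$ vertices, then $\dof_d(G)\ge\binom{d+2}{2}-n$.
\end{lemma}
\begin{proof}
Let $p$ be generic.
The symmetric $D\times D$ matrices $B$ with $\ip{Bp_u}{p_u}=0$ for all $u$ form a space of dimension at least $\binom{d+2}{2}-n$.
Each gives a motion, equal to $Bp_u$ on one class and to $-Bp_u$ on the other.
Since one class spans $\R^D$, this motion is trivial only if $B=0$.
\end{proof}

\section{Vertices of Saturated Graphs}
Call a graph {\em saturated} if it is rigid and $(d+1)$-connected, is not globally rigid, and becomes globally rigid when any new edge is added.
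Every rigid $(d+1)$-connected graph that is not globally rigid has a saturated supergraph on the same vertex set, and almost redundant vertices remain so in the supergraph.
In this section $G=(V,E)$ is a saturated graph with $n$ vertices.

\subsection{Three Types of Vertices}
Let $p$ be generic.
A {\em rival} of $p$ is a configuration $q$, not congruent to $p$, with $f_G(q)=f_G(p)$.
Every generic $p$ has a rival; fix one.
As $G$ is rigid, the Gram matrix of $q$ has transcendence degree $Dn-\binom D2$.
It is thus a generic matrix of rank $D$, so any $D$ of the vectors $q_u$ are linearly independent.

Put $P_u=(p_u,q_u)\in\R^{2D}$, and equip $\R^{2D}$ with the nondegenerate form
$[(x,y),(x',y')]=\ip{x}{x'}-\ip{y}{y'}$.
Orthogonality and isotropy in $\R^{2D}$ refer to this form.
Since $G$ is saturated,
\begin{equation}\label{eq:adj}
[P_u,P_w]=0\iff w\in N[u].
\end{equation}

For $v\in V$, let $\F_v$ be the field of real numbers that are algebraic over the field generated by the coordinates of $p_u$ and the numbers $\ip{q_u}{q_w}$, where $u,w\ne v$.
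Replacing $q$ by a congruent configuration changes neither $\F_v$, nor the values $[P_u,P_w]$, nor the linear dependencies among the $P_u$.
So whenever we work over $\F_v$ we may, and do, assume that $q_u\in\F_v^D$ for all $u\ne v$.

\begin{lemma}\label{lem:basic}
Let $v\in V$ and $\delta=\dof_d(G-v)$.
\begin{itemize}
\item[(a)] The transcendence degree of $p_v$ over $\F_v$ is at least $D-\delta$.
\item[(b)] The rows indexed by $v$ of the stresses of $(G,p)$ form a space of dimension $|N[v]|-D-\delta$. Each is a linear dependency of the vectors $P_u$, $u\in N[v]$.
\item[(c)] If $v$ is almost redundant and $w\in N(v)$, then $P_w$ lies in the span of the $P_u$ with $u\in N[v]\setminus\{w\}$.
\end{itemize}
\end{lemma}
\begin{proof}
The Gram matrix of $q$ on $V\setminus\{v\}$ has transcendence degree at most $D(n-1)-\binom D2$.
The entries listed by $f_{G-v}$ agree with those of $p$, and have transcendence degree $D(n-1)-\binom D2-\delta$.
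Hence $\F_v$ has transcendence degree at most $\delta$ over the field generated by the $p_u$ with $u\ne v$.
This gives (a).

The stresses whose row $v$ is zero are the stresses of $G-v$.
Subtracting the dimensions of the two stress spaces gives the dimension in (b).
By Proposition~\ref{prop:sard}, every stress of $(G,p)$ is a stress of $(G,q)$, which gives the rest of (b).
For (c), take a stress with $\Omega_{vw}\neq0$.
\end{proof}

An almost redundant vertex $v$ that is not simplicial is called {\em affine} if every stress of $(G,p)$ has $\Omega_{vv}=0$, and a {\em mirror vertex} otherwise.
These notions depend only on $G$ and $v$.
Put
\[
\Pi_v=\spn\{P_u: u\in N(v)\},\qquad \Lambda_v=\Pi_v^\perp .
\]
Both spaces are defined over $\F_v$, and $P_v\in\Lambda_v$.

\begin{lemma}\label{lem:types}
Let $v$ be almost redundant.
If $v$ is simplicial, then $\dof_d(G-v)=0$.
Otherwise $\dof_d(G-v)=1$, every linear dependency of the vectors $P_u$, $u\in N[v]$, is row $v$ of some stress, and the following hold.
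\begin{itemize}
\item[(a)] If $v$ is affine, then $P_v\notin\Pi_v$, and there is an invertible matrix $L$, not orthogonal, with
$\Pi_v=\{(x,Lx):x\in\R^D\}$ and $\Lambda_v=\{(x,L^{-\top}x):x\in\R^D\}$.
\item[(b)] If $v$ is a mirror vertex, then there is a hyperplane $H\ni p_v$ of $\R^D$, defined over $\F_v$, such that $\Lambda_v=\{(x,x):x\in H\}$ after an orthogonal change of $q$ over $\F_v$.
Every polynomial over $\F_v$ that vanishes at $p_v$ vanishes on $H$.
\end{itemize}
\end{lemma}
\begin{proof}
If $v$ is simplicial, every motion of $G-v$ is trivial on the clique $N(v)$ and so extends to $G$.
Hence $G-v$ is rigid.

Suppose that $v$ is not simplicial.
As $|N(v)|\ge D$, both $p(N(v))$ and $q(N(v))$ span $\R^D$.
Thus $\Lambda_v$ projects injectively to each factor of $\R^{2D}$.
By Lemma~\ref{lem:basic}(a), a subspace defined over $\F_v$ that contains $P_v$ has dimension at least $D-1$.
So $\dim\Lambda_v$ is $D$ or $D-1$.

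Let $\dim\Lambda_v=D$.
Then $\Pi_v$ is the graph of an invertible matrix $L$, and $\Lambda_v$ is the graph of $L^{-\top}$.
By \eqref{eq:adj}, the form is not zero on $\Pi_v$, so $L$ is not orthogonal.
The form does not have rank one on $\Pi_v$ either, because $\Pi_v$ is spanned by isotropic vectors.
Hence its radical $\Pi_v\cap\Lambda_v$ has dimension at most $D-2$, and cannot contain $P_v$.
So $P_v\notin\Pi_v$.

Let $\dim\Lambda_v=D-1$, and let $H$ be the projection of $\Lambda_v$ to the first factor.
By Lemma~\ref{lem:basic}(a), $p_v$ is a generic point of $H$ over $\F_v$.
Since $[P_v,P_v]=0$, the space $\Lambda_v$ is totally isotropic.
It is therefore the graph of an isometry defined on $H$, and we can normalize $q$ as in (b).
In this case $P_v\in\Lambda_v\subseteq\Pi_v$.

In both cases the vectors $P_u$, $u\in N[v]$, span a space of dimension $D+1$.
Lemma~\ref{lem:basic}(b) then shows that $\dof_d(G-v)=1$ and that all their dependencies are rows of stresses.
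So $v$ is affine in the first case and a mirror vertex in the second.
\end{proof}

Let $v$ be a mirror vertex.
We call $H$ the {\em mirror} of $(p,q)$ at $v$, and write $r$ for the reflection in $H$.
With $q$ normalized as in (b), we have $\Pi_v=\Phi_1+\Phi_2$, where
\[
\Phi_1=\{(x,x):x\in\R^D\},\qquad \Phi_2=\{(x,rx):x\in\R^D\},\qquad \Phi_1\cap\Phi_2=\Lambda_v .
\]
The isotropic vectors of $\Pi_v$ are those of $\Phi_1\cup\Phi_2$.
Put $N_i=\{u\in N(v):P_u\in\Phi_i\}$ for $i=1,2$, and $N_0=N_1\cap N_2$.
Then $N(v)=N_1\cup N_2$, and $N_0$ consists of the neighbours that lie on $H$.
We record four consequences.
\begin{itemize}
\item[(M1)] Each of $N_1\setminus N_0$ and $N_2\setminus N_0$ has at least two elements.
They are nonempty because $\dim\Pi_v=D+1$, and neither is a singleton by Lemma~\ref{lem:basic}(c).
\item[(M2)] By \eqref{eq:adj}, $N_1$ and $N_2$ are the two maximal cliques of $G[N(v)]$.
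Replacing $q$ by $rq$ interchanges them, so we can use the same labelling for all $p$ and $q$.
\item[(M3)] By Lemma~\ref{lem:types}(b), a subspace defined over $\F_v$ that contains $P_v$ contains $\Lambda_v$.
\item[(M4)] The mirror at $v$ is defined over $\F_w$ for every $w\neq v$.
Indeed, by Lemma~\ref{lem:basic}(c), $\Pi_v$ is spanned by the $P_u$ with $u\in N[v]\setminus\{w\}$.
\end{itemize}

\subsection{Affine Vertices}
\begin{lemma}\label{lem:spread}
Let $v$ be affine and let $w$ be an almost redundant neighbour of $v$.
Then $w$ is affine and $\Pi_w=\Pi_v^\perp$.
\end{lemma}
\begin{proof}
If $w$ were simplicial, then $N[w]\setminus\{v\}$ would be a clique of size at least $D$ in $N(v)$.
Then $\Pi_v$ would be totally isotropic, contrary to Lemma~\ref{lem:types}(a).

Suppose that $w$ is a mirror vertex, and let $N_i$ and $\Phi_i$ refer to $w$.
Some stress has $\Omega_{vw}\ne0=\Omega_{vv}$, so $\Pi_v$ is spanned by the $P_u$ with $u\in N(v)\setminus\{w\}$.
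Thus $\Pi_v$ is defined over $\F_w$, and $\Lambda_w\subseteq\Pi_v$ by (M3).
Since $P_v\notin\Pi_v$, we have $v\in N_i\setminus N_0$ for some $i$.
By (M1) this set contains another vertex $a$, which is adjacent to $v$.
Now $P_v\in\Phi_i=\Lambda_w+\R P_a\subseteq\Pi_v$, a contradiction.

So $w$ is affine.
Let $L$ be the matrix given by Lemma~\ref{lem:types}(a) for $v$.
For $x\in\R^D$, obtain $p^x$ and $q^x$ from $p$ and $q$ by moving $v$ to $x$ and to $L^{-\top}x$, respectively.
Then $f_G(p^x)$ and $f_G(q^x)$ agree except possibly in the coordinate indexed by $vv$.
If $p^x$ is generic, it has a stress with $\Omega_{vw}\neq0$ and $\Omega_{vv}=\Omega_{ww}=0$.
By Proposition~\ref{prop:sard}, applied to $f_G$ with the coordinate $vv$ omitted, this is also a stress of $q^x$.
Its row $w$ shows that $(x,L^{-\top}x)\in\Pi_w$.
This holds for a dense set of $x$, so $\Lambda_v\subseteq\Pi_w$.
Both spaces have dimension $D$.
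\end{proof}

A set $S\subseteq V$ is a {\em connected dominating set} if $G[S]$ is connected and every other vertex has a neighbour in $S$.

\begin{lemma}\label{lem:affine}
Let $S$ be a connected dominating set of almost redundant vertices.
Then not all vertices of $S$ are simplicial.
If one of them is affine, then all are affine, $G[S]$ is bipartite, and $n\le\binom{d+2}{2}$.
\end{lemma}
\begin{proof}
Adjacent simplicial vertices have the same closed neighbourhood.
So if all vertices of $S$ were simplicial, $G$ would be complete, and hence globally rigid.

Let $v\in S$ be affine, with matrix $L$.
By Lemma~\ref{lem:spread}, every $w\in S$ is affine, and $\Pi_w$ alternates between $\Pi_v$ and $\Pi_v^\perp$ along the edges of $G[S]$.
These two spaces are distinct, so $G[S]$ is bipartite.
Every $P_u$ lies in one of them: if $u\in S$ then $P_u\in\Pi_u^\perp$, and otherwise $P_u\in\Pi_w$ for a neighbour $w\in S$.
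Put $Q=L^\top L\ne I$.
Since $\|p_u\|=\|q_u\|$, each vertex $u$ satisfies
\[
\ip{(Q-I)p_u}{p_u}=0\quad\text{or}\quad\ip{(Q^{-1}-I)p_u}{p_u}=0.
\]
So each $p_u$ has transcendence degree at most $D-1$ over the field generated by the entries of $Q$.
Hence $Dn\le\binom{D+1}{2}+(D-1)n$, that is, $n\le\binom{d+2}{2}$.
\end{proof}

\subsection{Mirror Vertices}
Let $v$ be a mirror vertex and let $p$ be generic.
Let $\cT$ be the set of invertible $D\times D$ matrices $T$ for which $Tp$ is generic.
It contains the identity and is dense.
We study how the mirror at $v$ depends on $T$.
The first lemma shows that it cannot simply be carried along by $T$.

\begin{lemma}\label{lem:infinity}
There is no hyperplane $H$ such that, for every $T\in\cT$ and every rival $q$ of $Tp$, the mirror of $(Tp,q)$ at $v$ is $TH$.
\end{lemma}
\begin{proof}
Suppose that $H$ exists.
Let $e$ be a unit normal of $H$ and put $h_u=\ip{p_u}{e}$.
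Take $a\in N_1\setminus N_0$ and $b\in N_2\setminus N_0$.
The case $T=I$ shows that $h_ah_b\ne0$.

The map that fixes $e$ and multiplies $H$ by $1/k$ preserves $H$.
Perturbing it, we find $T_k\in\cT$ such that $T_kp_u\to h_ue$ for all $u$ and $T_kH\to H$ as $k\to\infty$.
Let $q^k$ be a rival of $T_kp$, normalized so that $q^k_a=T_kp_a$ and $q^k_b$ is the reflection of $T_kp_b$ in $T_kH$.
The $q^k$ are bounded, so a subsequence converges to a configuration $q^\infty$.
It satisfies
\[
q^\infty_a=h_ae,\qquad q^\infty_b=-h_be,\qquad \ip{q^\infty_u}{q^\infty_w}=h_uh_w\quad(w\in N[u]).
\]
Let $Z=\{u:h_u=0\}$.
For $u\notin Z$, the vector $q^\infty_u/h_u$ has length one, and adjacent vertices give the same vector.
Any $D$ of the $p_u$ are independent, so $|Z|\le d$ and $G-Z$ is connected.
But $a$ gives $e$ and $b$ gives $-e$.
\end{proof}

Next we relate the mirror to the motion of $G-v$.
Let $m$ be a nontrivial motion of $(G-v,p)$, and put
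\begin{equation}\label{eq:c}
c_{uw}=\ip{m_u}{p_w}+\ip{m_w}{p_u}\qquad(u\in N_1,\ w\in N_2).
\end{equation}
Since $\dof_d(G-v)=1$, the matrix $(c_{uw})$ is determined up to a nonzero factor.
For linear functionals $\eta$ and $\theta$, write $(\eta\wedge\theta)(x,y)=\eta(x)\theta(y)-\theta(x)\eta(y)$.

\begin{lemma}\label{lem:motion}
Let $q$ be a rival of $p$, with mirror $H=\ker\eta$ at $v$.
There is a form $\alpha=\eta\wedge\theta$ such that $\alpha(p_v,\cdot)$ has kernel $H$ and $\alpha(p_u,p_w)=c_{uw}$ for all $u\in N_1$ and $w\in N_2$.
Moreover, for $i=1,2$, deleting the edges from $v$ to $N_i\setminus N_0$ destroys the rigidity of $G$.
\end{lemma}
\begin{proof}
We may take $m$ with entries in $\F_v$.
Let $\Omega$ be a stress of $(G,p)$.
In the identity $\sum_{u\ne v}\sum_w\Omega_{uw}\ip{m_u}{p_w}=0$, the terms with $w\ne v$ cancel because $m$ is a motion.
This leaves
\[
\sum_{u\in N(v)}\Omega_{vu}\ip{m_u}{p_v}=0 .
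\]
By Lemma~\ref{lem:types}, the rows $(\Omega_{vu})$ run through all dependencies of the $P_u$, $u\in N[v]$.
Hence, for $x=p_v$, there is a linear functional $\ell_x$ on $\Pi_v$ with
\begin{equation}\label{eq:ell}
\ell_x(P_u)=\ip{m_u}{x}\quad(u\in N(v)),\qquad \ell_x(x,x)=0.
\end{equation}
The solvability of the first set of equations is a linear condition on $x$ over $\F_v$, so it holds on all of $H$.
The solution $\ell_x$ is unique and linear in $x$.
The last equation is then a quadratic condition over $\F_v$ on $x\in H$, so it too holds on all of $H$.

For $x\in H$ and $y\in\R^D$, put $\alpha_1(x,y)=\ell_x(y,y)$ and $\alpha_2(x,y)=\ell_x(y,ry)$.
These bilinear forms agree on $H\times H$ and are alternating there.
So each extends to an alternating form on $\R^D$, and $\alpha=\alpha_2-\alpha_1$ vanishes on $H\times H$.
That is, $\alpha=\eta\wedge\theta$ for some $\theta$.

Fix $i\in\{1,2\}$.
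By \eqref{eq:ell}, for $u\in N_i$ we have $\ip{m_u}{\cdot}=\alpha_i(\cdot,p_u)+\lambda_u\eta$ for some scalar $\lambda_u$.
Since $N_i$ is a clique, $\lambda_u\eta(p_w)+\lambda_w\eta(p_u)=0$ for all $u,w\in N_i$.
Choose $w\in N_i\setminus N_0$.
Taking $u=w$ gives $\lambda_w=0$, and then every $\lambda_u$ is zero.
Therefore, for $u\in N_1$ and $w\in N_2$,
\[
c_{uw}=\alpha_1(p_w,p_u)+\alpha_2(p_u,p_w)=\alpha(p_u,p_w).
\]

Finally, extend $m$ to $v$ by $\ip{m_v}{\cdot}=\alpha_1(\cdot,p_v)$.
Then $\ip{m_v}{p_w}+\ip{m_w}{p_v}$ is zero for $w\in N_1\cup\{v\}$, and equals $\alpha(p_v,p_w)$ for $w\in N_2$.
This proves the last assertion for $i=2$, and the case $i=1$ is symmetric.
Since $G$ is rigid, it also shows that $\alpha(p_v,\cdot)\neq0$.
As $p_v\in H$, the kernel of this functional is $H$.
\end{proof}

The numbers $c_{uw}$ do not change when $p$ and $m$ are replaced by $Tp$ and $T^{-\top}m$.
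By Lemma~\ref{lem:infinity} they cannot determine the mirror, and this forces a degenerate situation.

\begin{lemma}\label{lem:small}
After possibly interchanging $N_1$ and $N_2$, we have $|N_2|\le d-1$, and there is $a\in N_1\setminus N_0$ with the following property.
If $T\in\cT$, if $q$ is a rival of $Tp$, and if $\ker\zeta$ is the mirror of $(Tp,q)$ at $v$, then $(\zeta(Tp_b))_{b\in N_2}$ is a nonzero multiple of $(c_{ab})_{b\in N_2}$.
\end{lemma}
\begin{proof}
Fix a rival of $p$, and let $H$, $\eta$ and $\alpha$ be as in Lemma~\ref{lem:motion}.
Put $W_i=\spn p(N_i)$.
The equalities $\dim(W_1+W_2)=D$ and $\dim\Pi_v=D+1$ read
\begin{align*}
\dim W_1+\dim W_2-\dim(W_1\cap W_2)&=D,\\
\dim W_1+\dim W_2-\dim(W_1\cap W_2\cap H)&=D+1.
\end{align*}
So there is $z\in W_1\cap W_2$ with $\eta(z)=1$.
Put $\theta=\alpha(z,\cdot)$.
Then $\alpha=\eta\wedge\theta$, and $\theta(p_v)\ne0$ because $\alpha(p_v,\cdot)=-\theta(p_v)\eta$.

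Now let $T\in\cT$ and let $q$ be a rival of $Tp$.
Apply Lemma~\ref{lem:motion} to $(Tp,q)$ and $T^{-\top}m$, and pull the resulting form back by $T$.
We get an alternating form $\alpha'$ of rank two that agrees with $\alpha$ on $W_1\times W_2$, and the mirror of $(Tp,q)$ is $T\ker\alpha'(p_v,\cdot)$.
Since $z$ lies in both $W_i$ and $W_1+W_2=\R^D$, we have $\alpha'(z,\cdot)=\theta$.
Hence $\alpha'=(\eta+\varepsilon)\wedge\theta$ for some functional $\varepsilon$, and
\begin{equation}\label{eq:eps}
\varepsilon(x)\theta(y)=\theta(x)\varepsilon(y)\qquad(x\in W_1,\ y\in W_2).
\end{equation}
If $\theta$ vanishes on neither $W_1$ nor $W_2$, then \eqref{eq:eps} makes $\varepsilon$ a multiple of $\theta$.
Then $\alpha'=\alpha$ for all $T$ and $q$, contrary to Lemma~\ref{lem:infinity}.

So we may assume that $\theta$ vanishes on $W_2$.
Choose $a\in N_1$ with $\theta(p_a)\ne0$; then $a\notin N_0$.
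By \eqref{eq:eps}, $\varepsilon$ vanishes on $W_2$.
For $b\in N_2$ we obtain
\[
\alpha'(p_v,p_b)=-\theta(p_v)\eta(p_b),\qquad c_{ab}=-\theta(p_a)\eta(p_b),
\]
which gives the stated proportionality.

If $|N_2|\ge d$, then $p_v$ and $p(N_2)$ span $\R^D$.
The values just computed would then determine $\alpha'(p_v,\cdot)$ independently of $T$ and $q$, again contrary to Lemma~\ref{lem:infinity}.
\end{proof}

The remaining case is excluded by applying Lemma~\ref{lem:infinity} at a different vertex.

\begin{lemma}\label{lem:nomirror}
Let $U\subseteq V$ with $|U|\le d-1$, and suppose that every vertex outside $U$ is almost redundant and not affine.
Then $G$ has no mirror vertex.
\end{lemma}
\begin{proof}
Suppose that $v$ is a mirror vertex.
Fix a generic $p$, take $N_2$ and $a$ from Lemma~\ref{lem:small}, and use (M1) to choose distinct $b,b'\in N_2\setminus N_0$.
The motion $m$ can be chosen with entries in the field generated by the $p_u$ with $u\neq v$.
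Hence
\[
c_{ab}/c_{ab'}=\rho(p)
\]
for a nonzero rational function $\rho$ over $\Q$ that does not involve $p_v$.
The same function gives the corresponding ratio at every generic configuration.
It satisfies two identities.
First, $\rho(Tp)=\rho(p)$ identically in $T$ and $p$.
Second, doubling $p_b$ doubles $\rho$, since we obtain a motion of the new configuration by doubling $m_b$.

We claim that $\rho$ involves $p_w$ for some $w\notin U\cup\{b,b'\}$.
This set has at most $D$ elements, so some invertible $T$ doubles $p_b$ and fixes $p_u$ for its other elements $u$.
If $\rho$ involved only these vertices, the two identities would give $\rho(p)=2\rho(p)$.
This proves the claim.

Note that $w\ne v$.
Let $\xi$ be the differential of $\rho$ with respect to $p_w$ at $p$.
It is a nonzero linear functional, since $p$ is generic.
By the first identity, the corresponding differential at $Tp$ is $\xi\circ T^{-1}$.

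Let $T\in\cT$, let $q$ be any rival of $Tp$, and form $\F_w$ from the pair $(Tp,q)$.
By (M4), the mirror at $v$ is $\ker\zeta$ for some $\zeta$ defined over $\F_w$.
By Lemma~\ref{lem:small},
\[
\rho(Tp)=\zeta(Tp_b)/\zeta(Tp_{b'})\in\F_w .
\]
Let $\varphi(x)$ be the value of $\rho$ at the configuration obtained from $Tp$ by moving $w$ to $x$, minus $\rho(Tp)$.
This is a rational function over $\F_w$ that vanishes at $Tp_w$ and has differential $\xi\circ T^{-1}\neq0$ there.

If $w$ is simplicial, then $Tp_w$ is generic over $\F_w$ by Lemmas~\ref{lem:basic}(a) and~\ref{lem:types}.
Then $\varphi$ is identically zero, which is false.
So $w$ is a mirror vertex.
By Lemma~\ref{lem:types}(b), $\varphi$ vanishes on the mirror of $(Tp,q)$ at $w$.
That mirror is therefore $\ker(\xi\circ T^{-1})=T\ker\xi$.
As $T$ and $q$ were arbitrary, this contradicts Lemma~\ref{lem:infinity} at $w$.
\end{proof}

\section{Global Rigidity of Bar-joint Frameworks}
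\subsection{Proofs of Theorems~\ref{thm:general} and~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
The graph $G$ is rigid, since it has an almost redundant vertex.
Let $G'$ be a saturated supergraph of $G$ on $V$.
As $G'$ is $(d+1)$-connected, $S=V\setminus U$ is a connected dominating set of $G'$, and its vertices are almost redundant in $G'$.

If no vertex of $S$ is affine in $G'$, then all of them are simplicial by Lemma~\ref{lem:nomirror}, contrary to Lemma~\ref{lem:affine}.
So Lemma~\ref{lem:affine} shows that all vertices of $S$ are affine, that $G'-U$ is bipartite, and that $|V|\le\binom{d+2}{2}$.
Hence $G-U$ is bipartite.
For $v\in S$ we have $1\ge\dof_d(G-v)\ge\dof_d(G'-v)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is $(d+1)$-connected and redundantly rigid, but not globally rigid.
By Theorem~\ref{thm:general} with $U=\emptyset$, it is bipartite with at most $\binom{d+2}{2}$ vertices.
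Each class has at least $d+1$ vertices, so Lemma~\ref{lem:bipartite} gives $|V|=\binom{d+2}{2}$.
This proves sufficiency.

For necessity, by Theorem~\ref{thm:hendrickson} we need only consider a $(d+1)$-connected redundantly rigid bipartite graph with $\binom{d+2}{2}$ vertices.
If one class had exactly $d+1$ vertices, there would be at most $(d+1)\binom{d+1}{2}=d|V|-\binom{d+1}{2}$ edges, too few for redundant rigidity.
So both classes have at least $d+2$ vertices.
Then $G$ is a spanning subgraph of a graph in Theorem~\ref{thm:connelly}, and is not globally rigid.
\end{proof}

\noindent{\em Remark.}
Theorem~\ref{thm:gjj}, and with it Theorem~\ref{thm:tanigawa}, is a special case of Theorem~\ref{thm:general}.
Under its hypothesis, a separator of size at most $d$ could be enlarged to one of size exactly $d$, which would contain a vertex $v$ with $G-v$ rigid.
This is impossible, since a rigid graph on at least $d+1$ vertices is $d$-connected.
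So $G$ is $(d+1)$-connected.
Every $v$ with $G-v$ rigid then has degree at least $d+1$ and is almost redundant, and the last conclusion of Theorem~\ref{thm:general} fails.

\subsection{Vertex Removal Lemma}
Tanigawa's vertex removal lemma~\cite{T} states that $G$ is globally rigid if $v$ has degree at least $d+1$, the graph $G-v$ is rigid, and $G-v+K(N(v))$ is globally rigid.
Here $K(X)$ is the set of all pairs in $X$.
We obtain the following counterpart for one degree of freedom, in which no other vertex need be almost redundant.

\begin{lemma}\label{lem:removal}
Let $v$ be an almost redundant vertex of a $(d+1)$-connected graph $G$. Suppose that
\begin{itemize}
\item[(i)] $G$ remains rigid after deleting any $d-1$ edges incident to $v$,
\item[(ii)] $N(v)$ contains a clique of size $d+1$, or $|N(v)|\ge\binom{d+2}{2}$, and
\item[(iii)] $G-v+K(N(v))$ is globally rigid.
\end{itemize}
Then $G$ is globally rigid.
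\end{lemma}
\begin{proof}
Otherwise $G$ has a saturated supergraph $G'$ on the same vertex set, and (i) and (ii) hold in $G'$.
By (i) and Lemmas~\ref{lem:motion} and~\ref{lem:small}, $v$ is not a mirror vertex of $G'$.

Suppose that $v$ is affine, with matrix $L$.
A clique of size $D$ among its neighbours would make $\Pi_v$ totally isotropic.
Also, the nonzero quadratic form $\|Lx\|^2-\|x\|^2$ vanishes at $p_u$ for every neighbour $u$, so there are fewer than $\binom{D+1}{2}$ neighbours.
This contradicts (ii).

So $v$ is simplicial in $G'$, and $G'$ contains $G+K(N_G(v))$.
The latter graph is globally rigid by (iii), because $v$ has at least $d+1$ neighbours.
This is a contradiction.
\end{proof}

\subsection{Applications}
A redundantly rigid graph on ten vertices in $\R^3$ has at least $25$ edges, and the only such bipartite graph is $K_{5,5}$.
Theorem~\ref{thm:main} therefore takes the following form.

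\begin{corollary}
Let $G\ne K_{5,5}$ be $4$-connected and redundantly rigid in $\R^3$.
If $\dof_3(G-v)\le1$ for every vertex $v$, then $G$ is globally rigid in $\R^3$.
\end{corollary}

To illustrate Theorem~\ref{thm:general}, add one edge to the graph of the icosahedron.
The result is $4$-connected and redundantly rigid in $\R^3$~\cite{W88b}.
Deleting any vertex leaves too few edges for rigidity, so Theorem~\ref{thm:gjj} says nothing.
However, all but two of the twelve vertices have degree five, so Theorem~\ref{thm:general} gives global rigidity.
This particular graph is also covered by the work of Jord\'an and Tanigawa on braced triangulations~\cite{JT}.

Jord\'an~\cite{J} deduced from Theorem~\ref{thm:tanigawa} that every rigid graph in $\R^{d+1}$ is globally rigid in $\R^d$.
Here too one degree of freedom can be allowed, and now there is no exception.

\begin{corollary}
Let $G$ have at least $d+2$ vertices and $\dof_{d+1}(G)\le1$.
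Then $G$ is globally rigid in $\R^d$ if and only if it is $(d+1)$-connected and redundantly rigid in $\R^d$.
\end{corollary}
\begin{proof}
For every vertex $v$, the graph $G$ is a spanning subgraph of the cone of $G-v$.
So $\dof_d(G-v)\le1$ by Theorem~\ref{thm:cone}, and Theorem~\ref{thm:main} applies.
We saw in its proof that an exceptional bipartite graph has classes of size at least $d+2$.
By Lemma~\ref{lem:bipartite} in dimension $d+1$, such a graph has $\dof_{d+1}\ge\binom{d+3}{2}-\binom{d+2}{2}>1$.
\end{proof}

With more edge redundancy, far fewer almost redundant vertices are needed.

\begin{theorem}\label{thm:dominating}
Let $G$ be a $(d+1)$-connected graph with more than $\binom{d+2}{2}$ vertices, and let $S$ be a connected dominating set of almost redundant vertices.
Suppose that, for each $v\in S$, the graph $G$ remains rigid after deleting any $d-1$ edges incident to $v$.
Then $G$ is globally rigid in $\R^d$.
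\end{theorem}
\begin{proof}
Otherwise pass to a saturated supergraph.
There $S$ contains no mirror vertex, by Lemmas~\ref{lem:motion} and~\ref{lem:small}, and no affine vertex, by Lemma~\ref{lem:affine}.
So all vertices of $S$ are simplicial, contrary to Lemma~\ref{lem:affine}.
\end{proof}

\section{Body-hinge Graphs with Two Degrees of Freedom}
The counterexamples to Hendrickson's conjecture found by Jord\'an, Kir\'aly and Tanigawa~\cite{JKT} show that Theorem~\ref{thm:main} is sharp.
We only need to count their degrees of freedom.

Let $d\ge3$ and $s=\binom{d+1}{2}$.
A {\em ring} is a union of $s$ cliques, arranged cyclically, in which consecutive cliques share exactly $d-1$ vertices, other pairs of cliques are disjoint, and each clique has at least $d+1$ vertices of its own.
This is a body-hinge graph of the cycle of length $s$.

Replacing each edge of this cycle by $s-1$ parallel edges gives a union of exactly $s$ edge-disjoint spanning trees.
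By the theorem of Tay~\cite{Tay} and Whiteley~\cite{W88}, the existence of these trees implies that rings are rigid.
By~\cite{JKT}, global rigidity would require $s$ such trees to exist after the deletion of any one edge, so rings are not globally rigid.
Neither property depends on the number of vertices that a clique has of its own.

\begin{proposition}\label{prop:ring}
For every $d\ge3$ there are infinitely many non-bipartite, $(d+1)$-connected, redundantly rigid graphs $G$ that are not globally rigid in $\R^d$ and satisfy $\dof_d(G-v)\le2$ for every vertex $v$.
\end{proposition}
\begin{proof}
Let $G$ be a ring.
It is $(2d-2)$-connected, and $2d-2\ge d+1$.
It is redundantly rigid because it is rigid and each edge lies in a copy of $K_{d+2}$.
If $v$ lies in just one clique, then $G-v$ is rigid.

Suppose that $v$ lies in the cliques $C_1$ and $C_2$, and let $p$ be generic.
A motion of $G-v$ has the form $S_ip_u$ on $C_i\setminus\{v\}$, with $S_i$ skew-symmetric.
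The matrix $S_1-S_2$ annihilates the $d-2$ remaining common vertices, so it is supported on their three-dimensional orthogonal complement in $\R^D$.
The equation $(S_1-S_2)p_v=0$ therefore imposes at most two linear conditions.
When it holds, the motion extends to $G$ and is trivial.
Hence $\dof_d(G-v)\le2$.
\end{proof}

\section{Concluding Remarks}
Theorem~\ref{thm:main} settles Hendrickson's conjecture when every vertex deletion leaves at most one degree of freedom, but it does not characterize global rigidity in general.
For instance, it does not decide whether $K_{5,5}$ is the only $5$-connected redundantly rigid graph that is not globally rigid in $\R^3$, a question discussed in~\cite[Section~4.3]{CJJT}.

We do not know whether condition (i) can be dropped from Lemma~\ref{lem:removal}, or the corresponding condition from Theorem~\ref{thm:dominating}.
It is used only to exclude the situation of Lemma~\ref{lem:small}, which cannot arise when $d\le2$.
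We have also not determined the largest number of vertices that can be exempted in Theorem~\ref{thm:general}.

\end{document}
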